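\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Kb}{\overline{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{Finiteness of rational translates preserving the specializations of a regular Galois extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
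Let $F|K(t)$ be a regular Galois extension with group $G$ over a number field $K$. J.\ K\"onig proved that for a density one set of rational functions $g$ of given degree $k\ge2$, the translate of $F$ by a root field of $g(X)-t$ misses infinitely many $G$-specializations of $F$. For every $F$ of genus at least $2$, we replace ``a density one set'' by ``all but finitely many, up to a M\"obius transformation of $X$''. The result is unconditional and needs no rationality assumption on the branch points. Outside finitely many ramification types for each $G$, it also holds for the specializations of an arbitrary second regular $G$-extension.
\end{abstract}

\section{Introduction}
Throughout, $K$ is a number field and $G$ is a finite group. A $G$-extension is a Galois extension with group $G$. A finite extension $F|K(t)$ is \textit{regular} if $K$ is algebraically closed in $F$. If $F|K(t)$ is Galois and $t_0\in\PP(K)$, all places of $F$ above $t_0$ have the same residue field $F_{t_0}\subset\Kb$, the \textit{specialization} at $t_0$. By Hilbert's irreducibility theorem, a non-trivial regular $G$-extension has infinitely many specializations with group $G$, which can be chosen linearly disjoint from any given number field. We call specializations with group $G$ simply $G$-specializations.

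\begin{defi}[$G$-parametric extension, \cite{Le1}]
A regular $G$-extension $F|K(t)$ is \textit{$G$-parametric} if its specializations include all $G$-extensions of $K$.
\end{defi}

Let $g\in K(X)$ be non-constant and let $g(s)=t$. We write $F^g$ for the \textit{rational translate} $F(s)|K(s)$. For $s_0\in\PP(K)$ one has
\begin{equation}\label{pull}
(F^g)_{s_0}=F_{g(s_0)}\quad\text{if $g(s_0)$ is not a branch point of $F$.}
\end{equation}
Thus passing to $F^g$ amounts to restricting the specialization point to $g(\PP(K))$, a thin set if $\deg g\ge 2$. One expects many specializations to be lost. The difficulty in proving this is that a field $F_{t_0}$ may reappear at another point, whose height we cannot control.

\section{Background on rational translates and statement of the Main Theorem}
Legrand \cite{Le2} obtained non-parametric translates from the functions $X^k$, for suitable $k$. His result was extended in \cite[Theorem 2.2]{Ko}.

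\begin{satz}[K\"onig]\label{koenig}
Let $F|K(t)$ and $F_2|K(t)$ be regular $G$-extensions, $G\neq1$, and let $k\ge2$. For a set of pairs of degree-$k$ polynomials $g_1,g_2\in\mathcal O_K[X]$ of density one with respect to the height, $F^{g_1/g_2}$ is a regular $G$-extension which misses infinitely many $G$-specializations of $F_2$.
\end{satz}

The proof finds primes modulo which $F_2$ has a rational branch point and $F^g$ has none. It leaves open a set of functions which can be Zariski dense. For instance, no such primes exist if $g$ maps a non-critical $K$-rational point to a branch point of $F$.

Since then, many groups have been shown to have no parametric extension \cite{KL1,KLN}, and parametricity over larger fields has been studied in \cite{DKLN}. These results do not show that the missing fields can be found among the specializations of $F$, or of a prescribed $F_2$. Local methods for families of extensions are developed in \cite{Ko2}. Over $\qq$, the counting results of \cite{KL2} show that extensions with many branch points have few specializations, but they assume the abc-conjecture. We are not aware of an earlier result showing that the exceptions to Theorem \ref{koenig} are finite in number. To state one, we need two definitions.

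\begin{defi}
Let $F|K(t)$ and $F_2|K(t)$ be regular $G$-extensions. A non-constant $g\in K(X)$ is \textit{$F_2$-complete} (for $F$) if all but finitely many $G$-specializations of $F_2$ are specializations of $F^g$.
\end{defi}

This depends only on the \textit{class} $\{g\circ\gamma\mid\gamma\in\PGL_2(K)\}$ of $g$, that is, on the isomorphism class of $K(s)|K(t)$. We call $g$ \textit{indecomposable} if this extension is non-trivial and has no proper intermediate field. By the Galois closure of $g$ we mean that of $K(s)|K(t)$.

\begin{defi}
Let $e_1,\dots,e_r$ be the ramification indices at the branch points of $F|K(t)$ in $\PP(\Kb)$, and let $\ell$ be a prime. We call $F$ \textit{$\ell$-hyperbolic} if $\sum_{i=1}^r(1-\ell^{-v_\ell(e_i)})>2$.
\end{defi}

\begin{satz}[Main Theorem]\label{main}
Let $F|K(t)$ and $F_2|K(t)$ be regular $G$-extensions, with $F$ of genus at least $2$. Assume that $F_2=F$, or that $F$ is $\ell$-hyperbolic for some prime $\ell$.
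\begin{itemize}
\item[a)] For every $k$, only finitely many classes of rational functions of degree $k$ are $F_2$-complete. For every other $g$ of degree $k$, the translate $F^g$ misses infinitely many $G$-specializations of $F_2$, and in particular is not $G$-parametric.
\item[b)] In all degrees together, there are only finitely many classes of indecomposable $F_2$-complete functions whose Galois closure has genus at least $2$.
\item[c)] If $F$ is not $\ell$-hyperbolic for any $\ell$, then every $F$-complete function has degree at most $84$. Hence there are only finitely many classes of them altogether.
\end{itemize}
\end{satz}

\begin{remark}\label{rem}\
\begin{itemize}
\item[a)] If $F$ is not $\ell$-hyperbolic, then $\ell$ divides at most four of the $e_i$ for $\ell=2$, at most three for $\ell=3$, and at most two otherwise. So $F_2$ may be arbitrary as soon as $r\ge2\omega+4$, where $\omega$ is the number of prime divisors of $|G|$. For each $G$, this leaves out only finitely many tuples $(e_1,\dots,e_r)$.
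\item[b)] For arbitrary $F_2$, exceptions do occur: if $F^g$ is a regular $G$-extension, take $F_2=F^g$.
\item[c)] Some assumption on the genus is necessary. For $F=K(\sqrt t)$, the functions $X^2-c^2$ with $c\in K^\times$ lie in infinitely many classes. They all give parametric translates, since $(s-c)/(s+c)$ is a coordinate on $\PP$ (compare \cite[Remark 2.1]{Ko}).
\end{itemize}
\end{remark}

The idea of the proof is to compare different translates with each other. A sieve gives infinitely many specializations of $F_2$ with a bounded number of ramified primes. If $F$ is $\ell$-hyperbolic, each of them arises from $F$ at a bounded number of points. The complete functions are then forced to share infinitely many values. By Faltings' theorem their fibre products have components of genus at most $1$, which is impossible for too many functions of one degree. The remaining $F$ are treated by an analysis of their ramification indices.

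\section{Auxiliary results}
``Prime of $K$'' always means finite prime, and covers of $\PP$ are connected. We freely use Faltings' theorem \cite{Fa} that a curve of genus at least $2$ has finitely many points over any number field.

\subsection{Signatures}
A \textit{signature} is a map $\ba:\PP(\Kb)\to\nn$ which equals $1$ outside a finite set. Its \textit{support} is the set where $\ba>1$, and its \textit{type} is the list of its values on the support. The ramification indices of a Galois cover form a signature. For a regular Galois extension of $K(t)$, it is invariant under $\Gal(\Kb|K)$. Put
$$\mu(\ba):=-2+\sum_x\Big(1-\frac1{\ba(x)}\Big).$$
A signature is called
\begin{itemize}
\item \textit{hyperbolic} if $\mu(\ba)>0$, in which case $\mu(\ba)\ge1/42$;
\item \textit{Euclidean} if $\mu(\ba)=0$, i.e.\ of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$;
\item \textit{bad} if it is of type $(m)$, or $(m,m')$ with $m\ne m'$;
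\item \textit{spherical} otherwise, i.e.\ trivial or of type $(m,m)$, $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
\end{itemize}
Every signature which is not bad belongs to some Galois cover over $\Kb$ (see \cite[Section 6.4]{Se}). The cover has genus $\ge2$, $1$ or $0$ in the hyperbolic, Euclidean and spherical case respectively. We call $\ba$ $\ell$-hyperbolic if its $\ell$-part is hyperbolic.

Let $n\in\nn$, and let $g$ be a rational function with ramification index $\rho_y$ at $y$. Define
$$\ba^{[n]}(x):=\frac{\ba(x)}{\gcd(\ba(x),n)},\qquad (g^*\ba)(y):=\frac{\ba(g(y))}{\gcd(\ba(g(y)),\rho_y)}.$$
Then $(\ba^{[n]})^{[n']}=\ba^{[nn']}$ and $g^*(\ba^{[n]})=(g^*\ba)^{[n]}$. Also, $\ba(x)\mid\bb(y)$ implies $\ba^{[n]}(x)\mid\bb^{[n]}(y)$. By Abhyankar's lemma, if $F$ has signature $\be$, then $F^g$ has signature $g^*\be$. The Riemann--Hurwitz formula gives
\begin{equation}\label{rh}
\mu(g^*\ba)=\deg(g)\,\mu(\ba)+\sum_y\frac{\rho_y-\gcd(\rho_y,\ba(g(y)))}{\ba(g(y))},
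\end{equation}
where all terms of the sum are non-negative.

\subsection{Ramification in specializations and integral points}
For a prime $\pp$ of $K$, we write $v\mid\pp$ for a valuation of $\Kb$ extending the normalized valuation at $\pp$. For $x,y\in\PP(\Kb)$ put $(x\cdot y)_v:=v(x_0y_1-x_1y_0)$, where both pairs of homogeneous coordinates are scaled to have minimal valuation $0$. We say that $x$ \textit{meets} $y$ at $v$ if $(x\cdot y)_v>0$. The following is \cite[Proposition 4.2]{Be}; see also \cite[Section 2.2]{Le1}.

\begin{prop}[Beckmann]\label{beck}
Let $E|K(t)$ be a regular Galois extension with signature $\be$. There is a finite set $S_E$ of primes, containing those ramified in the field generated by the branch points, with the following property. Let $v\mid\pp\notin S_E$, and let $t_0\in\PP(K)$ not be a branch point. Then $t_0$ meets at most one branch point at $v$. If it meets none, $\pp$ is unramified in $E_{t_0}$. If it meets $x$, the ramification index of $\pp$ in $E_{t_0}$ is $\be(x)/\gcd(\be(x),(t_0\cdot x)_v)$.
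\end{prop}

\begin{defi}
Let $S$ be a finite set of primes. A point $t_0\in\PP(K)$ is \textit{$S$-integral for $\ba$} if it lies outside the support of $\ba$, and $(t_0\cdot x)_v\in\ba(x)\zz$ for all $x$ in the support and all $v\mid\pp\notin S$.
\end{defi}

Integrality is preserved if we enlarge $S$, replace $\ba$ by a divisor, or pass to a finite extension of $K$. It descends from a finite extension unramified outside $S$. For $S\supseteq S_E$ and $t_0$ not a branch point, Proposition \ref{beck} shows:
\begin{equation}\label{crit}
t_0\text{ is $S$-integral for }\be^{[n]}\iff\text{all ramification indices of $E_{t_0}|K$ outside $S$ divide $n$.}
\end{equation}
The next lemma is the argument of Darmon and Granville \cite{DG}.

\begin{lemma}\label{cw}
Let $\pi:C\to\PP$ be a cover defined over a number field, which over $\Kb$ is Galois with signature $\bc$.
\begin{itemize}
\item[a)] For each $S$, the points of $C$ above the $S$-integral points for $\bc$ are all rational over one number field.
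\item[b)] If $\pi$ is defined over $K$, there is an $S$ such that all points of $\pi(C(K))$ outside the support are $S$-integral for $\bc$.
\end{itemize}
In particular, a hyperbolic signature has only finitely many $S$-integral points.
\end{lemma}
\begin{proof}
Apply \eqref{crit} with $n=1$ over a finite extension $K_1|K$ over which $\pi$ and its automorphisms are defined. In a), the specializations have bounded degree and are unramified outside a fixed finite set, so Hermite's theorem applies. In b), they equal $K_1$, and integrality descends to $K$ once $S$ contains the primes ramified in $K_1$. The last assertion follows from a) and Faltings' theorem.
\end{proof}

By \eqref{crit} and Lemma \ref{cw}, a regular Galois extension of genus at least $2$ yields each of its specializations only finitely often. For $\ell$-hyperbolic signatures we need a uniform version. We use the theorem of Dimitrov, Gao and Habegger \cite[Theorem 1.1]{DGH}: a curve over $K$ of genus at least $2$ whose Jacobian has Mordell--Weil rank $\varrho$ has at most $c_0^{1+\varrho}$ rational points, where $c_0$ depends only on the genus and $[K:\qq]$. We only apply it to twists of a fixed curve, for which such a bound is due to Silverman \cite{Si}. Counting specialization points on twists goes back to \cite{De}; see also \cite[Section 2.3]{KL1}.

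\begin{prop}\label{unif}
Let $\ba$ be $\ell$-hyperbolic. There is a constant $c=c(K,\ba)$ such that, for every finite $S$, at most $c^{|S|+1}$ points are $S$-integral for $\ba$.
\end{prop}
\begin{proof}
We may replace $\ba$ by its $\ell$-part. We first find a Galois cover $C\to\PP$ with signature $\ba$ whose group $P$ is an $\ell$-group. Let $\Delta_0$ be the Fuchsian group of signature $\ba$, and put $\Delta_{i+1}:=\Delta_i^\ell[\Delta_i,\Delta_i]$. These are normal subgroups of $\ell$-power index, and their periods are powers of $\ell$. Consider the standard presentation of $\Delta_i$. If there are at least two periods, no elliptic generator lies in $\Delta_{i+1}$, so the largest period drops. If there is exactly one period, the genus is positive and the elliptic generator is a product of commutators. Then $\Delta_{i+1}$ has $[\Delta_i:\Delta_{i+1}]\ge2$ periods, all equal to the old one. Hence some $\Delta_i$ is torsion-free, and $P:=\Delta_0/\Delta_i$ gives the cover. Its genus $g_C$ is at least $2$.

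Let $J$ be the Jacobian of $C$. A fixed finite extension of $K$ multiplies $|S|$ by a bounded factor. We may therefore assume that the cover, the elements of $P$, the points of $J[\ell]$ and the $\ell$-th roots of unity are defined over $K$. We may also assume that $S$ contains $S_{K(C)}$, the primes above $\ell$, and the primes of bad reduction of $J$. Let $\Gamma$ be the Galois group of the maximal extension of $K$ unramified at all primes outside $S$. By Kummer theory,
$$h:=\dim\operatorname{Hom}(\Gamma,\mathbb F_\ell)\le|S|+O(1).$$
The maximal pro-$\ell$ quotient of $\Gamma$ has $h$ generators, so there are at most $|P|^h$ homomorphisms $\varphi:\Gamma\to P$. By \eqref{crit}, the fibre above an $S$-integral point is a $P$-torsor given by such a $\varphi$. The point then lifts to a $K$-point of the twist $C^\varphi$.

The Jacobian $J^\varphi$ of $C^\varphi$ has good reduction outside $S$, so $J^\varphi(K)/\ell J^\varphi(K)$ embeds into $H^1(\Gamma,J^\varphi[\ell])$. Since $\Gamma$ acts on $J^\varphi[\ell]$ through an $\ell$-group, all $2g_C$ composition factors are trivial. So the rank of $J^\varphi(K)$ is at most $2g_Ch$, and there are at most $|P|^hc_0^{1+2g_Ch}$ integral points.
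\end{proof}

\subsection{Specializations with restricted ramification}
The first two lemmas are standard.

\begin{lemma}\label{open}
Let $E|K(t)$ be a regular $G$-extension such that $E_{t_0}$ has group $G$. There are a finite non-empty set $V$ of primes and an open neighbourhood $U$ of $t_0$ in $\prod_{\pp\in V}\PP(K_\pp)$ such that every $t_1\in U\cap\PP(K)$ is a non-branch point with $\Gal(E_{t_1}|K)\cong G$.
\end{lemma}
\begin{proof}
By Chebotarev's theorem, choose $V$ such that the Frobenius elements in $E_{t_0}$ represent all conjugacy classes of $G$. The isomorphism class of the fibre, as a $G$-torsor over $K_\pp$, is locally constant away from the branch points. For $t_1$ near $t_0$, the decomposition group at $t_1$ therefore meets every conjugacy class of $G$, and so equals $G$.
\end{proof}

\begin{lemma}\label{pointed}
Let $\bc$ be a $\Gal(\Kb|K)$-invariant spherical or Euclidean signature. For all but finitely many $t_0\in K$, there is a cover $\pi:C\to\PP$ over $K$, Galois with signature $\bc$ over $\Kb$, such that $C(K)$ is infinite and contains a point $P_0$ above $t_0$.
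\end{lemma}
\begin{proof}
Over $\Kb$, a spherical signature belongs to exactly one Galois cover, and a Euclidean signature to exactly one cyclic cover. If $t_0$ is outside the support, the function field of this cover has a well-defined image in $\Kb((t-t_0))$. By uniqueness, the image is stable under the coefficientwise action of $\Gal(\Kb|K)$. Taking invariants gives a model $C$ over $K$ whose function field lies in $K((t-t_0))$, and hence a point $P_0$. In the spherical case, $C\cong\PP$.

In the Euclidean case let $d$ be the degree of the cover. View the cover over $\Kb$, which does not depend on $t_0$, as an elliptic curve whose origin $O$ is totally ramified. The $K$-rational divisor $dP_0-\pi^*(t_0)$ is linearly equivalent to $d(P_0-O)$. So $C(K)$ is infinite unless $P_0$ is a torsion point. This excludes finitely many $t_0$, since an elliptic curve has only finitely many torsion points of bounded degree.
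\end{proof}

Sieves were used by Bary-Soroker and Schlank \cite{BS} to find specializations with few ramified primes. A rough version suffices here.

\begin{lemma}\label{sieve}
Let $E|K(t)$ be a regular $G$-extension with signature $\be$. Let $\psi\in K(X)$ be non-constant, with $\psi^*\be$ non-trivial and $\Gal(E_{\psi(0)}|K)\cong G$. Then there are an $m\in\nn$ and infinitely many distinct $G$-extensions $E_{\psi(u)}$, $u\in\zz$, each ramified at no more than $m$ primes.
\end{lemma}
\begin{proof}
By Lemma \ref{open}, after replacing $\psi(X)$ by $\psi(NX)$ for a suitable $N\in\nn$, all $E_{\psi(u)}$ with $u\in\zz$ have group $G$. Write $\psi=\psi_1/\psi_2$ with $\psi_i\in\mathcal O_K[X]$ coprime over $K$. Let $f$ be a non-zero binary form over $\mathcal O_K$ vanishing at the branch points, and put $Q:=N_{K|\qq}f(\psi_1,\psi_2)\in\zz[X]\setminus\{0\}$. By Proposition \ref{beck}, each prime outside $S_E$ which ramifies in $E_{\psi(u)}$ divides $Q(u)$.

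The fundamental lemma of sieve theory \cite[Theorem 2.5]{HR} gives constants $p_0,\eta,A>0$ such that, for $\gg H/(\log H)^A$ integers $1\le u\le H$, the value $Q(u)$ has no prime factor in $[p_0,H^\eta]$. These values have a bounded number of distinct prime factors.

It remains to see that these $u$ give infinitely many fields. Fix a finite extension $L|K$ and let $\psi(w)=t$. The extension $EL(w)|L(w)$ is ramified, hence non-trivial. By Cohen's form of Hilbert's irreducibility theorem \cite{Co}, its Galois group is preserved under $w\mapsto u$ for all but $O(H^{1/2}\log H)$ integers $1\le u\le H$. So $E_{\psi(u)}=L$ for only $O(H^{1/2}\log H)$ of them.
\end{proof}

\section{Proof of the Main Theorem}
From now on $F|K(t)$ is a regular $G$-extension of genus at least $2$, and $\be$ is its signature. The first step is geometric.

\begin{lemma}\label{subfields}
A regular finite extension $W|K(t)$ of genus at most $1$ has at most $(k!)^{2k}$ intermediate fields of degree $k$ over $K(t)$.
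\end{lemma}
\begin{proof}
By regularity we may work over $\Kb$. Let $d$ be the degree of $W$ and $\rho_w$ the ramification index at a place $w$. Then $\sum_w(\rho_w-1)\le2d$. Let $B$ be an intermediate field of degree $k$, and let $y$ be a place of $B$ ramified over $x\in\PP(\Kb)$. The places above $y$ contribute at least
$$\sum_{w\mid y}(2e(w|y)-1)\ge\sum_{w\mid y}e(w|y)=d/k$$
to this sum. So all the fields $B$ together have at most $2k$ branch points. They therefore correspond to distinct subgroups of index $k$ in a group with at most $2k$ generators. Each such subgroup is the stabilizer of $1$ under a homomorphism to $S_k$.
\end{proof}

The following criterion is the core of the proof.

\begin{prop}\label{key}
Let $\mathcal L$ be an infinite set of $G$-extensions of $K$, each of which equals $F_{t_0}$ for at most $M$ points $t_0\in\PP(K)$. Then there is an infinite subset $\mathcal L'\subseteq\mathcal L$ such that the set
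$$\mathcal E:=\{g\mid\text{infinitely many members of $\mathcal L'$ are specializations of }F^g\}$$
contains
\begin{itemize}
\item[a)] at most $M(k!)^{2k}$ classes of degree $k$, for every $k$;
\item[b)] only finitely many classes of indecomposable functions whose Galois closure has genus at least $2$.
\end{itemize}
\end{prop}
\begin{proof}
If infinitely many members of $\mathcal L$ are not specializations of $F$, let $\mathcal L'$ consist of those; then $\mathcal E$ is empty by \eqref{pull}. Otherwise choose distinct specializations $L_1,L_2,\dots$ of $F$ in $\mathcal L$. List the points $t_0$ with $F_{t_0}=L_i$ as $t_{i,1},\dots,t_{i,M}$, allowing repetitions. For fixed $j$, the points $t_{i,j}$ are pairwise distinct.

Since $K(X)$ is countable, a diagonal argument lets us pass to a subsequence $\mathcal L'$ with the following property: for each $g$ and $j$, the condition $t_{i,j}\in g(\PP(K))$ holds either for all large $i$ or for only finitely many $i$. Let $\mathcal E_j$ be the set of $g$ for which it holds for all large $i$. By \eqref{pull}, $\mathcal E\subseteq\mathcal E_1\cup\dots\cup\mathcal E_M$.

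Let $g_1,\dots,g_h\in\mathcal E_j$. The curve
$$g_1(x_1)=\dots=g_h(x_h)$$
in $(\PP)^h$ has a $K$-point above $t_{i,j}$ for all large $i$. Some $K$-irreducible component thus has infinitely many $K$-points. It is then absolutely irreducible, and of genus at most $1$ by Faltings' theorem. Its function field $W$ is a regular extension of $K(t)$, where $t:=g_1(x_1)$, containing the fields $K(x_1),\dots,K(x_h)$. These fields are distinct if the $g_i$ lie in distinct classes. So Lemma \ref{subfields} proves a).

If b) fails, one $\mathcal E_j$ contains infinitely many such classes, and their degrees are unbounded by a). Fix one of these functions $g_1$, and let $g_2$ be another with $\deg g_2>(\deg g_1)!$. Form $W$ for this pair. As $g_2$ is indecomposable, $K(x_2)$ meets the Galois closure of $K(x_1)|K(t)$ in $K(t)$. Hence $[W:K(t)]=\deg g_1\cdot\deg g_2$. Since $W$ is regular, the whole curve $g_1(x_1)=g_2(x_2)$ is absolutely irreducible, of genus at most $1$. But by a theorem of Pakovich \cite[Theorem 1.2]{Pa}, for fixed $g_1$ with Galois closure of genus at least $2$, the genus of an absolutely irreducible curve of this form tends to infinity with $\deg g_2$. This is a contradiction.
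\end{proof}

To treat extensions which are not $\ell$-hyperbolic, we need two necessary conditions for $F$-completeness. Note first that if $g$ is $F$-complete, then $F^g$ is regular. Indeed, its constant field lies in all its specializations, whereas $F$ has infinitely many $G$-specializations linearly disjoint from that field. So Proposition \ref{beck} applies to $F^g$.

\begin{lemma}\label{global}
Suppose that $\bc:=\be^{[n]}$ is not hyperbolic. There is a finite set $S$ of primes such that for every $F$-complete $g$:
\begin{itemize}
\item[a)] $g(\PP(K))$ contains a point which is $S$-integral for $\bc$;
\item[b)] $g^*\bc$ is not hyperbolic.
\end{itemize}
\end{lemma}
\begin{proof}
If $\bc$ is bad, its support consists of $K$-rational points, so it divides a Galois-invariant signature $\bc'$ of type $(N,N)$. Otherwise put $\bc':=\bc$. Choose $t_0$ such that $F_{t_0}$ has group $G$ and Lemma \ref{pointed} applies to $\bc'$. Let $U$ and $V$ be as in Lemma \ref{open}. Every neighbourhood of $P_0$ in $\prod_{\pp\in V}C(K_\pp)$ contains infinitely many points of $C(K)$. In genus $0$ this is clear, and in genus $1$ it holds because $C(K)$ is an infinite subgroup of a compact group.

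By Lemma \ref{cw}b), there is thus an $S\supseteq S_F$ such that $U$ contains infinitely many $S$-integral points for $\bc$. They yield infinitely many distinct $G$-specializations of $F$ whose ramification indices outside $S$ divide $n$. If $g$ is $F$-complete, infinitely many of them have the form $(F^g)_{s_0}=F_{g(s_0)}$ with $g(s_0)$ not a branch point. Now \eqref{crit} for $F$ gives a). Applied to $F^g$, it shows that these infinitely many $s_0$ are $(S\cup S_{F^g})$-integral for $g^*\bc$. So b) follows from Lemma \ref{cw}.
\end{proof}

The second condition is a version of Legrand's local criterion \cite[Theorem 4.2]{Le1} which keeps track of ramification indices.

\begin{lemma}\label{local}
Let $g$ be $F$-complete, and let $\sigma\in\Gal(\Kb|K)$ fix a branch point $x$ of $F$. Then $\sigma$ fixes a point $y$ with $\be(x)\mid(g^*\be)(y)$.
\end{lemma}
\begin{proof}
Take $U$ and $V$ as in Lemma \ref{open} for $F$. By Chebotarev's theorem there is $v\mid\pp\notin V\cup S_F\cup S_{F^g}$ whose Frobenius acts as $\sigma$ on the branch points of $F$ and of $F^g$. Then $x$ is rational over $K_\pp$. By weak approximation, infinitely many $t_1\in U\cap\PP(K)$ satisfy $(t_1\cdot x)_v=1$. They yield infinitely many $G$-extensions with ramification index $\be(x)$ at $\pp$. One of them is $(F^g)_{s_0}$ for a non-branch point $s_0$. By Proposition \ref{beck}, $s_0$ meets a unique branch point $y$ of $F^g$ at $v$, and $\be(x)\mid(g^*\be)(y)$. By uniqueness, the decomposition group of $v$ fixes $y$.
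\end{proof}

Finally, we have to handle functions which become equivalent over $\Kb$.

\begin{lemma}\label{twist}
Let $\mathcal G\subset K(X)$ be a set of functions of degree $k$, lying in infinitely many classes, whose critical values all lie in one finite set. Then there is $g_0\in\mathcal G$ such that, for every finite extension $K'|K$, there are $g\in\mathcal G$, $\gamma,\delta\in\PGL_2(\Kb)$ and $\sigma\in\Gal(\Kb|K')$ satisfying:
\begin{itemize}
\item[i)] $g\circ\gamma=g_0=g_0\circ\delta$, and $\delta$ has prime order $q$;
\item[ii)] if $z\in\PP(K')$ and $\sigma$ fixes $\gamma(z)$, then $\delta$ fixes $z$.
\end{itemize}
Moreover, $\delta$ has exactly two fixed points, and $q$ divides the ramification index of $g_0$ at both.
\end{lemma}
\begin{proof}
Over $\Kb$ there are only finitely many covers of given degree and branch locus. So we can choose $g_0\in\mathcal G$ such that functions $g\in\mathcal G$ from infinitely many classes satisfy $g\circ\gamma=g_0$ for some $\gamma\in\PGL_2(\Kb)$. Let $D$ be the finite group of all $\delta$ with $g_0\circ\delta=g_0$. We may enlarge $K'$ so that it is Galois over $K$ and $D\subseteq\PGL_2(K')$.

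The map $\sigma\mapsto\gamma^{-1}\sigma(\gamma)$ is a cocycle of $\Gal(\Kb|K)$ with values in $D$. It determines the class of $g$: if $\gamma_1$ and $\gamma_2$ give the same cocycle, then $\gamma_2\gamma_1^{-1}\in\PGL_2(K)$. Only finitely many cocycles are trivial on $\Gal(\Kb|K')$. Hence for some $g$ the restriction to this group is a non-trivial homomorphism. Choose $\sigma$ in it such that $\delta:=\gamma^{-1}\sigma(\gamma)$ has prime order. For $z\in\PP(K')$ we have $\sigma(\gamma(z))=\gamma(\delta(z))$, which gives ii). The last assertion holds because $g_0$ factors through the quotient by $\langle\delta\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $F$ is $\ell$-hyperbolic. Apply Lemma \ref{sieve} to $F_2$ and $\psi=X+t_0$, where $(F_2)_{t_0}$ has group $G$. We get an infinite set $\mathcal L$ of $G$-specializations of $F_2$ with at most $m$ ramified primes each. If $F_{t_1}=L\in\mathcal L$, then $t_1$ is $S$-integral for $\be$, where $S$ consists of $S_F$ and the primes ramified in $L$. By Proposition \ref{unif}, the number of such $t_1$ is bounded independently of $L$. So Proposition \ref{key} applies. Every $F_2$-complete function lies in $\mathcal E$, which proves a) and b).

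From now on $F$ is not $\ell$-hyperbolic for any $\ell$, and $F_2=F$. It suffices to prove a) and the degree bound in c). Among the hyperbolic signatures $\be^{[n]}$, choose $\ba=\be^{[n]}$ with $\mu(\ba)$ minimal. Let $\Pi$ be the set of primes dividing a value of $\ba$. Our assumption gives $|\Pi|\ge2$. By minimality, $\ba^{[\ell]}$ is not hyperbolic for $\ell\in\Pi$. So Lemma \ref{global} shows:
\begin{equation}\label{nonhyp}
(g^*\ba)^{[\ell]}\text{ is not hyperbolic, for all $F$-complete $g$ and all }\ell\in\Pi.
\end{equation}
Let $g$ be $F$-complete, $\bb:=g^*\ba$, and let $\ell\ne\ell'$ lie in $\Pi$. Then $\bb$ divides $\bb^{[\ell]}\bb^{[\ell']}$. Since $1-\frac1{uu'}\le(1-\frac1u)+(1-\frac1{u'})$ for $u,u'\ge1$, we obtain $\mu(\bb)+2\le4$ from \eqref{nonhyp}. By \eqref{rh}, $\deg(g)/42\le\mu(\bb)\le2$. This is the bound in c). For a) we distinguish three cases.

\medskip
\textit{Case 1: $\bc:=\ba^{[\ell]}$ is spherical for some $\ell\in\Pi$.}
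Lemma \ref{pointed} gives $\psi\in K(X)$, Galois with signature $\bc$ over $\Kb$, such that $F_{\psi(0)}$ has group $G$. The signature $\psi^*\ba$ takes only the values $1$ and $\ell$, and it is hyperbolic by \eqref{rh}. It divides $\psi^*\be$, so $\psi^*\be$ is $\ell$-hyperbolic.

By Lemma \ref{cw}, there is an $S\supseteq S_F$ such that all points of $\psi(\PP(K))$ outside the support of $\bc$ are $S$-integral for $\bc$. By the same lemma, the $\psi$-preimages of all $S$-integral points for $\bc$ are rational over one finite extension $K'|K$. Let $\psi(w)=t$, and enlarge $K'$ so that $E:=FK'(w)$ is a regular extension of $K'(w)$. Its signature is $\psi^*\be$.

Lemma \ref{sieve} gives an infinite set $\mathcal L$ of $G$-extensions $F_{\psi(u)}$ with at most $m$ ramified primes each. Their ramification indices outside $S$ divide $n\ell$. Suppose $F_{t_1}=L\in\mathcal L$. By \eqref{crit}, $t_1$ is $S$-integral for $\bc$, so $t_1=\psi(w_1)$ with $w_1\in\PP(K')$. The extension $E_{w_1}=LK'$ of $K'$ has at most $m[K':K]$ ramified primes. By \eqref{crit} and Proposition \ref{unif} over $K'$, the number of such $w_1$, and hence of such $t_1$, is bounded independently of $L$. Now Proposition \ref{key} gives a).

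\medskip
In the other two cases, let $\mathcal G$ be the set of $F$-complete functions of degree $k$, and suppose that it contains infinitely many classes.

\medskip
\textit{Case 2: $\bc:=\ba^{[\ell]}$ is Euclidean for some $\ell\in\Pi$.}
For $g\in\mathcal G$, \eqref{rh} and \eqref{nonhyp} force $\rho_y\mid\bc(g(y))$ for all $y$. In particular all critical values lie in the support of $\bc$, and Lemma \ref{twist} provides $g_0$. The Galois closure of $g_0$ has signature dividing $\bc$. Take $S$ from Lemma \ref{global}. By Lemma \ref{cw}a), the $g_0$-preimages of all $S$-integral points for $\bc$ are rational over one finite extension $K'|K$.

Choose $g,\gamma,\delta,\sigma$ for this $K'$. By Lemma \ref{global}a), there is $s_0\in\PP(K)$ with $g(s_0)$ $S$-integral for $\bc$. The point $z:=\gamma^{-1}(s_0)$ satisfies $g_0(z)=g(s_0)$, so it is $K'$-rational. Since $\sigma$ fixes $s_0$, the point $z$ is fixed by $\delta$, and is therefore a critical point of $g_0$. This is impossible, as $g(s_0)$ lies outside the support of $\bc$.

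\medskip
\textit{Case 3: $\ba^{[\ell]}$ is bad for every $\ell\in\Pi$.}
The support of $\ba$ has at least three points, and that of $\ba^{[\ell]}$ is obtained by removing the points of value $\ell$. So every $\ell\in\Pi$ is a value of $\ba$. It is taken only once, since otherwise $\ba^{[\ell']}$ would not be bad for $\ell'\ne\ell$. Hence $\ba$ has type $(\ell,\ell',e)$ with primes $\ell<\ell'$. Here $e$ is either a third prime, or a composite number with no prime factor other than $\ell,\ell'$. Moreover, for each $p\in\Pi$ the signature $\ba^{[p]}$ takes two distinct values greater than $1$.

We claim that $\bb:=g^*\ba$ satisfies $\mu(\bb)\le1$ for every $g\in\mathcal G$. If $e$ is a prime, each point in the support of $\bb$ occurs, with the same value, in two of the three signatures $\bb^{[p]}$, $p\in\Pi$. So \eqref{nonhyp} gives $2(\mu(\bb)+2)\le6$, as claimed.

Now let $e$ be composite, and put $u:=e/\gcd(e,\ell)$ and $u':=e/\gcd(e,\ell')$. Then $u\notin\{1,\ell'\}$ and $u'\notin\{1,\ell\}$. In particular $u'\ge3$, since $u'=2$ would force $\ell=2$. Every value of $\bb$ divides $\ell$, $\ell'$ or $e$, so Lemma \ref{local} with $\sigma=1$ shows that $\bb$ takes the value $e$. We may assume that the support of $\bb$ has at least four points, as the claim is trivial otherwise.

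A non-hyperbolic signature with a value $\ge3$ has at most three points in its support. This applies to $\bb^{[\ell']}$, which takes the value $u'$. Hence $\bb$ takes the value $\ell'$. It then applies to $\bb^{[\ell]}$ as well, so $\bb$ takes the value $\ell$. If $\ell'$ were taken twice, $\bb^{[\ell]}$ would have type $(\ell',\ell',u)$ with $u\ne\ell'$, hence type $(3,3,2)$. Then $\ba$ would have type $(2,3,4)$, which is not hyperbolic. So $\bb$ has type $(\ell,\ell',e,d)$ with $d\ne\ell'$. If $\ell$ were odd, $\bb^{[\ell']}$ would have three odd values, hence type $(3,3,3)$, contradicting $u'\ne\ell$. Thus $\ell=2$. Since $\bb^{[2]}$ is not hyperbolic, $\frac1{\ell'}+\frac2e+\frac2d\ge1$. Therefore
$$\mu(\bb)=\frac32-\Big(\frac1{\ell'}+\frac1e+\frac1d\Big)\le1,$$
which proves the claim.

A critical value of $g$ outside the support of $\ba$ would contribute at least $1$ to the sum in \eqref{rh}, giving $\mu(\bb)>1$. So there is none, and Lemma \ref{twist} provides $g_0$. Let $K'$ be generated over $K$ by the branch points of $F$ and their $g_0$-preimages. Choose $g,\gamma,\delta,\sigma,q$ accordingly, and let $z_1,z_2$ be the fixed points of $\delta$. The signature $\bb_0:=g_0^*\ba$ is hyperbolic and $\delta$-invariant.

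For a branch point $x$ of $F$, let $y$ be the point given by Lemma \ref{local} for $g$ and $\sigma$. Then $\gamma^{-1}(y)$ is a $g_0$-preimage of a branch point of $F$. It is thus $K'$-rational, and equals $z_1$ or $z_2$ by ii). Consequently,
\begin{equation}\label{div}
\text{every value of $\ba$ divides $\bb_0(z_1)$ or $\bb_0(z_2)$.}
\end{equation}
Recall that $q$ divides the ramification indices of $g_0$ at $z_1$ and $z_2$. If $q$ were in $\Pi$, both $v_q(\bb_0(z_i))$ would be smaller than $\max_xv_q(\ba(x))$, contradicting \eqref{div}. So $q\notin\Pi$.

The support of $\bb_0$ contains a point $z\ne z_1,z_2$. Let $p$ be a prime dividing $\bb_0(z)$, and let $p'\in\Pi\setminus\{p\}$. Then $\bb_0^{[p']}$ is divisible by $p$ at $q+1$ points: those in the $\delta$-orbit of $z$, and one of $z_1,z_2$ by \eqref{div}. As $p$ and $q$ are distinct primes, $(q+1)(1-1/p)\ge2$. By \eqref{nonhyp}, all values of $\bb_0^{[p']}$ must therefore be $1$ or $p$. By \eqref{div}, the same holds for $\ba^{[p']}$. But $\ba^{[p']}$ takes two distinct values greater than $1$. This contradiction completes the proof.
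\end{proof}

\section{An application: Specialization-equivalence and finite sets of translates}
Let $\mathcal S_E$ be the set of specializations of a Galois extension $E$. As in \cite[Section 5]{Ko}, two extensions are \textit{specialization-equivalent} if these sets agree. It is shown there that the translates of degree $k\ge2$ equivalent to a given extension have density zero.

\begin{kor}
Under the assumptions of Theorem \ref{main}, the set $\mathcal S_{F_2}\setminus\mathcal S_{F^g}$ is infinite for all $g$ of degree $k$ outside finitely many classes. In particular, a regular Galois extension of genus at least $2$ is specialization-equivalent to only finitely many of its rational translates of each degree, up to isomorphism.
\end{kor}
\begin{proof}
If $\mathcal S_{F_2}\setminus\mathcal S_{F^g}$ is finite, then $g$ is $F_2$-complete.
\end{proof}

In the $\ell$-hyperbolic case, the missing fields can be chosen for several translates at once.

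\begin{kor}
Let $F|K(t)$ and $F_2|K(t)$ be regular $G$-extensions, with $F$ $\ell$-hyperbolic. There are a constant $M$ and a set $\mathcal E\subset K(X)$, containing at most $M(k!)^{2k}$ classes of each degree $k$, with the following property. For any non-constant $g_1,\dots,g_h\notin\mathcal E$, infinitely many $G$-specializations of $F_2$ lie outside $\mathcal S_{F^{g_1}}\cup\dots\cup\mathcal S_{F^{g_h}}$.
\end{kor}
\begin{proof}
Take $\mathcal L$ from the first paragraph of the proof of Theorem \ref{main}, and $\mathcal L'$ and $\mathcal E$ from Proposition \ref{key}. Each $\mathcal S_{F^{g_i}}$ contains only finitely many members of $\mathcal L'$.
\end{proof}

\section{Concluding remarks}
For $F$ of genus at least $2$, we expect that no function of degree at least $2$ is $F$-complete. We have not proved this. Proposition \ref{key} derives a contradiction from the existence of many complete functions, so it cannot exclude a single one. In the $\ell$-hyperbolic case it also does not exclude an infinite chain $g_1,\ g_1\circ g_2,\ \dots$ of complete functions, so finiteness in all degrees together remains open beyond Theorem \ref{main}b). Extensions $F$ of genus $1$ are not treated here.

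For arbitrary $F_2$, the hypothesis of $\ell$-hyperbolicity serves only to provide the bound $M$ in Proposition \ref{key}. The uniformity conjecture for rational points on curves would give such a bound for every $F$ of genus at least $2$ (see \cite[Proposition 2.5]{KL1}). It would be interesting to remove the hypothesis unconditionally, for instance for extensions of type $(2,3,7)$.

\end{document}
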